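\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\mathrm{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Coloring distance graphs after adding Cohen reals\footnote{2020 AMS subject classification 03E25, 03E35, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zapletal's theorem that, consistently with ZF+DC, the rational distance graph is countably chromatic on $\R^3$ but not on $\R^4$. The proof uses only basic forcing and Euclidean geometry, and it needs no inaccessible cardinal.
\end{abstract}

\section{Introduction}

Call two distinct points of $\R^n$ \emph{neighbors} if their distance is rational, and write $\Delta_n$ for the resulting graph. With the Axiom of Choice, $\Delta_n$ can be colored with countably many colors. This is due to Erd\H{o}s and Hajnal \cite{eh} for $n=2$, to Erd\H{o}s and Komj\'ath \cite{ek} for $n=3$, and to Komj\'ath \cite{k} in general. If only the Axiom of Dependent Choices (DC) is kept, the dimension matters. Larson and Zapletal \cite[Section 12.3]{lz} separated $\Delta_1$ from $\Delta_2$ and $\Delta_2$ from $\Delta_3$. Zapletal \cite[Theorem 1.2]{z3} then obtained the following from an inaccessible cardinal.\footnote{The theory ``ZFC+DC'' in his statement is a misprint for ZF+DC.} We prove it without one.

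\begin{theorem}
\label{main}
If ZF is consistent, then so is the theory ZF+DC+``$\Delta_3$ has countable chromatic number and $\Delta_4$ does not.''
\end{theorem}

\noindent Zapletal later treated all dimensions in \cite{zn}, and again in \cite{zi}, which has the most streamlined proof we know of. His three proofs all work over the Solovay model. Each introduces a weakening of mutual genericity, shows that it survives further generic extensions, and develops a matching class of balanced forcings. The coloring posets are analyzed with real algebraic geometry. These methods also give information about other graphs and about non-meager sets, which we do not recover.

The present proof needs none of these steps. Its conditions are colorings ordered by inclusion, and its only algebra is the inversion of a Gram matrix. The main point is that a generic copy of $K_{3,3}$ with all edges of length $\eps$ in $\R^4$ has mutually generic vertices on \emph{each} side, while $\R^3$ contains no copy of $K_{3,3}$ with equal edges. This shows directly that the two conditions we have to amalgamate do not interact.

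Several ingredients are borrowed. Generic pairs at a given distance, the use of complete bipartite graphs, and the shape of the final contradiction come from \cite{z3}. Replacing one end of a pair by mutually generic copies is a device of \cite{zn}. Coloring points by their own neighborhoods, and the ordering used in Section~\ref{other}, come from \cite{zc, zi}; Proposition~\ref{separation} is proved in \cite{zi} for real closed fields by means of the Hilbert basis theorem. Avoiding large cardinals by using conditions that lie in models $L[r]$ follows Brendle, Castiblanco, Schindler, Wu and Yu \cite{bcswy} and, in the case of Cohen reals, Fatalini \cite{f}.

Section~\ref{pairs} contains the $K_{3,3}$ argument. Section~\ref{cohen} shows how generic pairs arise after adding $\omega_1$ Cohen reals. Section~\ref{poset} defines the coloring poset and proves Theorem~\ref{main}. Section~\ref{other}, which is not needed for that theorem, extends it to $\Delta_n$ and $\Delta_{n+1}$ for all $n\geq 2$. For its sake we keep a parameter $n\geq 2$ wherever this costs nothing; the reader may take $n=3$.

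Our forcing notation is that of \cite{j}, and $M$ is always a transitive model of ZFC. A point of a Polish space coded in $M$ is \emph{generic} over $M$ if it lies in every dense open set coded in $M$, that is, if it is generic for the Cohen poset of nonempty basic open sets. A continuous open map coded in $M$ sends generic points to generic points, since preimages of dense open sets are dense open. The coordinates of a generic point of a product are mutually generic, and $M[x]\cap M[x']=M$ for mutually generic $x,x'$.

\section{Generic pairs}
\label{pairs}

This section shows that the two ends of a generic edge in $\R^4$ cannot produce a new edge in $\R^3$.

\begin{definition}
Let $X=\R^{n+1}\times 2^\omega$, and write $\bar x\in\R^{n+1}$ for the first coordinate of $x\in X$. For a rational $\eps>0$, let $E_\eps=\{(x,y)\in X^2\colon |\bar x-\bar y|=\eps\}$.
\end{definition}

\noindent The factor $2^\omega$ has no geometric role; it will carry a forcing condition. Both projections $E_\eps\to X$ are open, so both entries of a generic pair in $E_\eps$ are generic in $X$.

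\begin{proposition}
\label{configuration}
Let $U\subset E_\eps$ be a nonempty open set coded in $M$. In some generic extension of $M$ there are points $x_1,x_2,x_3,y_1,\dots,y_n\in X$ such that
\begin{enumerate}
\item every pair $(x_i,y_j)$ lies in $U$ and is generic in $E_\eps$ over $M$;
\item the points $x_i$ are mutually generic over $M$, and so are the points $y_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y\subset X^{n+3}$ be the set of tuples such that all pairs $(x_i,y_j)$ lie in $E_\eps$ and each of the lists $\bar x_1,\bar x_2,\bar x_3$ and $\bar y_1,\dots,\bar y_n$ is affinely independent. This set is locally closed, hence Polish. We check that its projections to each pair (into $E_\eps$) and to each list (into $X^3$ or $X^n$) are open, and that the open set of tuples with all pairs in $U$ is nonempty. A generic point of that open set is then as required. The $2^\omega$-coordinates are unconstrained in $Y$, so they can be ignored when checking openness.

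The projection to a pair is open because isometries of $\R^{n+1}$ preserve $Y$, and two nearby segments of length $\eps$ differ by an isometry close to the identity.

Next consider one of the lists, with circumcenter $o$ and circumradius $\rho$. The points at distance $\eps$ from all its members form the sphere of radius $\sqrt{\eps^2-\rho^2}$ about $o$ in the affine subspace through $o$ orthogonal to the list. This sphere contains the other list, so $\rho<\eps$. Under a small perturbation of the first list, the sphere therefore persists and moves continuously, and the other list can be moved with it. So the projection to a list is open.

Finally, take $(x,y)\in U$. Choose points $\bar y_j$ close to $\bar y$ and at distance $\eps$ from $\bar x$, with the vectors $\bar y_j-\bar x$ linearly independent. The points at distance $\eps$ from all the $\bar y_j$ form a circle through $\bar x$, which is nondegenerate since $\bar x$ is not in their affine hull. Choose three distinct points $\bar x_i$ on it close to $\bar x$. With the $2^\omega$-coordinates of $x$ and $y$ attached, these points form a tuple in $Y$ with all pairs in $U$.
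\end{proof}

\begin{proposition}
\label{noedges}
Let $n=3$ and let $(x,y)\in E_\eps$ be generic over $M$. If $u\in\R^3\cap M[x]$ and $v\in\R^3\cap M[y]$ are equal or are neighbors, then $u\in M$ or $v\in M$.
\end{proposition}

\begin{proof}
Suppose not, and let $r=|u-v|\geq 0$. Choose names $\sigma,\tau\in M$ for points of $\R^3$, in the Cohen poset of $X$, with $u=\sigma/x$ and $v=\tau/y$. Some basic open set $U\subset E_\eps$ forces that $\sigma/\dot x$ and $\tau/\dot y$ lie outside $M$ and have distance $r$. Apply Proposition~\ref{configuration} to $U$, and put $u_i=\sigma/x_i$ and $v_j=\tau/y_j$. By item (1), none of these six points is in $M$, and $|u_i-v_j|=r$ for all $i,j$. By item (2), the $u_i$ are then pairwise distinct, and so are the $v_j$.

The three points $v_j$ lie on a sphere, so they are not collinear. The points of $\R^3$ equidistant from them thus form a line. That line has at most two points at distance $r$ from $v_1$, yet $u_1,u_2,u_3$ are three such points.
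\end{proof}

\section{Adding Cohen reals}
\label{cohen}

Let $\C$ be the poset of finite partial functions from $\omega_1$ to $2$. Let $G\subset\C$ be generic over $L$, and put $W=L[G]$. Call the models $L[r]$, for reals $r\in W$, \emph{stages}. Every stage satisfies ZFC and the Continuum Hypothesis (CH), and adjoining finitely many reals of $W$ to a stage gives a stage. We recall two standard properties of $W$.

\begin{fact}
\label{standard}
\begin{enumerate}
\item If every term of an $\omega$-sequence in $W$ belongs to a stage, then the sequence belongs to a stage.
\item $W$ is a $\C$-generic extension of every stage.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), let the $m$-th term be the $\alpha_m$-th element of $L[r_m]$. By the countable chain condition, $\langle r_m,\alpha_m\colon m\in\omega\rangle\in L[G\restriction\beta]$ for some $\beta<\omega_1$. This model is a stage, and it can compute the given sequence. For (2), take $\beta<\omega_1$ with $r\in L[G\restriction\beta]$. This model is an extension of $L[r]$ by a countable poset, a quotient of $\C\restriction\beta$. The product of a countable poset with $\C$ is forcing equivalent to $\C$.
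\end{proof}

\noindent By (2), for every stage $M$ the model $W$ contains points generic over $M$ in every nonempty Polish space coded in $M$. Also, every real of $W$ belongs to $M[h]$ for some $h\in 2^\omega\cap W$ generic over $M$. Since $\C$ is homogeneous, for $a\in M$ we have
\begin{equation}
\label{truth}
W\models\psi(a)\quad\text{if and only if}\quad M\models\text{``}\C\Vdash\psi(\check a)\text{''}.
\end{equation}

\begin{proposition}
\label{twocopies}
Work in $W$. Let $M$ be a stage and $\psi$ a formula with parameters in $M$. Suppose that for every $t\in\R^{n+1}$ there are $k\in\omega$ and an element $q$ of some stage such that $\psi(q,t,k)$ holds. Then there are $k\in\omega$, a rational $\eps>0$, a pair $(x,y)\in E_\eps$ generic over $M$, and sets $q_0\in M[x]$ and $q_1\in M[y]$ such that $\psi(q_0,\bar x,k)$ and $\psi(q_1,\bar y,k)$ hold.
\end{proposition}

\begin{proof}
Take $t\in\R^{n+1}$ generic over $M$, and take $k,q$ with $\psi(q,t,k)$. As $q$ is constructible from a real, $q\in M[t][h]$ for some $h\in 2^\omega$ generic over $M[t]$. The point $z=(t,h)$ is generic in $X$ over $M$. By (\ref{truth}), $M[z]$ satisfies ``there is $q$ such that $\C$ forces $\psi(q,\bar z,k)$.'' Some basic open set $O\subset X$ forces this statement about the generic point over $M$. Choose $\eps$ so small that $E_\eps$ meets $O\times O$, and choose a pair $(x,y)\in E_\eps\cap(O\times O)$ generic over $M$. The statement holds of $x$ in $M[x]$ and of $y$ in $M[y]$. By (\ref{truth}) again, its witnesses $q_0,q_1$ are as required.
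\end{proof}

\section{A coloring poset}
\label{poset}

Our colors are the open balls with rational center and rational radius, or \emph{rational balls}. Each is identified with its center and radius, so that it is the same color in every model. A \emph{ball coloring} is a partial function $p$ on $\R^n$ such that $p(u)$ is a rational ball containing $u$, and $p(u)\neq p(v)$ whenever $u,v\in\dom(p)$ are neighbors.

\subsection{The construction}

\begin{proposition}
\label{separation}
If $F\subset\R$ is a subfield and $u\in\R^n\setminus F^n$, then $u$ is not a limit of its neighbors in $F^n$.
\end{proposition}

\begin{proof}
Otherwise $u$ is in the affine hull of those neighbors, since affine subspaces are closed. So $u=v_0+\sum_{i=1}^k t_ie_i$, where $v_0,\dots,v_k\in F^n$ are affinely independent neighbors of $u$ and $e_i=v_i-v_0$. For each $j$,
\[
\sum_{i} t_i\,(e_i\cdot e_j)=(u-v_0)\cdot e_j=\tfrac12\bigl(|u-v_0|^2+|e_j|^2-|u-v_j|^2\bigr)\in F.
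\]
The Gram matrix $(e_i\cdot e_j)$ is invertible and has entries in $F$. Hence all $t_i$ are in $F$ and $u\in F^n$, a contradiction.
\end{proof}

\begin{proposition}
\label{extension}
Assume CH. Let $p$ be a ball coloring whose domain is a finite union of sets of the form $F^n$, with $F\subset\R$ a subfield. Then $p$ extends to a ball coloring $q$ of $\R^n$ such that, for $u\notin\dom(p)$, the ball $q(u)$ contains no neighbor of $u$ in $\dom(p)$.
\end{proposition}

\begin{proof}
Write $\R$ as an increasing union of countable subfields $K_\alpha$, $\alpha<\omega_1$. Well-order $\R^n$ by listing, for each $\alpha$ in turn, the points of $K_\alpha^n$ not yet listed, in order type at most $\omega$. If $u$ is listed at step $\alpha$, then all but finitely many of its predecessors lie in $(\bigcup_{\beta<\alpha}K_\beta)^n$, and $u$ does not. By Proposition~\ref{separation}, every $u\notin\dom(p)$ thus lies in a rational ball $q(u)$ containing no neighbor of $u$ which precedes $u$ or belongs to $\dom(p)$. If two neighbors are not both in $\dom(p)$, then one of them is outside the ball of the other, so their colors differ.
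\end{proof}

\begin{definition}
In $W$, let $P$ be the set of ball colorings which belong to some stage and have domain $F^n$ for some subfield $F\subset\R$. Order $P$ by reverse inclusion.
\end{definition}

\noindent By Fact~\ref{standard}(1), the union of a descending $\omega$-sequence of conditions is a condition, so $P$ is $\sigma$-closed. Proposition~\ref{extension}, applied inside a stage $M$, shows that every condition in $M$ extends to a condition in $M$ with domain $\R^n\cap M$. It follows that the union $c$ of a generic filter $H\subset P$ is a coloring of all of $\Delta_n$.

\subsection{The proof of Theorem~\ref{main}}
\label{mainproof}

Let $n=3$. In $W[H]$, let $N$ be the class of sets hereditarily definable from $c$ and an $\omega$-sequence of ordinals. As in Solovay's construction \cite[proof of Theorem 26.14]{j}, $N$ is a model of ZF which is closed under $\omega$-sequences, because countably many sequences of ordinals can be coded by one. So $N$ contains all reals and satisfies DC. It contains $c$, so $\Delta_3$ has countable chromatic number in $N$.

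Suppose that $N$ contains a coloring $d\colon\R^4\to\omega$ of $\Delta_4$. Some formula defines $d$ in $W[H]$ from $c$ and an $\omega$-sequence $s$ of ordinals, and $s\in W$ by $\sigma$-closure. Let $p\in P$ force that this formula, with parameters $\dot c$ and $\check s$, defines a coloring $\dot d\colon\R^4\to\omega$ of $\Delta_4$. Choose a stage $M$ containing $p$ and $s$. After extending $p$ inside $M$, we may assume that $\dom(p)=\R^3\cap M$.

Work in $W$, and let $\psi(q,t,k)$ say that $q\in P$, $q\leq p$, and $q\Vdash\dot d(\check t)=\check k$. Since $P$ and $\dot c$ are definable, the only parameters of $\psi$ are $p,s\in M$. Proposition~\ref{twocopies} gives a number $k$, a pair $(x,y)\in E_\eps$ generic over $M$, and conditions $q_0\in M[x]$ and $q_1\in M[y]$ below $p$ which force $\dot d(\bar x)=k$ and $\dot d(\bar y)=k$ respectively.

If $u\in\dom(q_0)$ and $v\in\dom(q_1)$ are equal or are neighbors, then by Proposition~\ref{noedges} one of them is in $\dom(p)$, where $q_0$ and $q_1$ agree. Hence $q_0\cup q_1$ is a function, and each edge in its domain lies within $\dom(q_0)$ or within $\dom(q_1)$. Thus $q_0\cup q_1$ is a ball coloring. By Proposition~\ref{extension} in the stage $M[x,y]$, it extends to a condition. That condition forces the neighbors $\bar x$ and $\bar y$ to have the same color under $\dot d$, contradicting the choice of $p$. \qed

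\section{Other dimensions}
\label{other}

Two changes adapt the proof to higher dimensions.

\begin{theorem}
\label{general}
Let $n\geq 2$. If ZF is consistent, then so is the theory ZF+DC+``$\Delta_n$ has countable chromatic number and $\Delta_{n+1}$ does not.''
\end{theorem}

\noindent The first change is a substitute for Proposition~\ref{noedges}. New edges may now appear, but they can be approximated from $M$.

\begin{proposition}
\label{approximation}
Let $(x,y)\in E_\eps$ be generic over $M$. Suppose that $u\in(\R^n\cap M[x])\setminus M$ and $v\in\R^n\cap M[y]$ have rational distance $r\geq 0$. Then every rational ball $B$ containing $v$ contains a point of $M$ at distance $r$ from $u$.
\end{proposition}

\begin{proof}
Suppose not. As in Proposition~\ref{noedges}, choose names $\sigma,\tau$ for $u,v$ and apply Proposition~\ref{configuration} to a condition forcing the failure for $r$ and $B$. This gives three distinct points $u_i=\sigma/x_i$ and points $v_j=\tau/y_j\in B$, $1\leq j\leq n$, such that $|u_i-v_j|=r$ for all $i,j$, and no point of $B\cap M$ is at distance $r$ from $u_1$.

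The $v_j$ are affinely dependent, for otherwise the three $u_i$ would lie on both a line and a sphere. Let $k$ be least such that $v_k$ is in the affine hull $A$ of $v_1,\dots,v_{k-1}$. The set $S=\{w\in A\colon |w-u_1|=r\}$ contains $v_k$. It is the sphere in $A$ circumscribed about $v_1,\dots,v_{k-1}$ (a point if $k=2$), so it is coded in $M'=M[y_1,\dots,y_{k-1}]$. Since $y_k$ is generic over $M'$, some basic open set $O\subset X$ forces over $M'$ that $\tau\in S\cap B'$, for some closed rational ball $B'\subset B$.

In $M$, choose a descending sequence of conditions below $O$ whose $m$-th term forces $\tau$ to be within $2^{-m}$ of a rational point $w_m$. Each $w_m$ is within $2^{-m}$ of the closed set $S\cap B'$. So $\lim_m w_m$ is a point of $M$ in $S\cap B'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The second change is to order $P$ as in \cite{zc, zi}: let $q\leq p$ if $q\supseteq p$ and, for all $u\in\dom(q)\setminus\dom(p)$, the ball $q(u)$ contains no neighbor of $u$ in $\dom(p)$. This relation is transitive, unions of descending $\omega$-sequences are lower bounds, and the extensions given by Proposition~\ref{extension} respect it. So the argument of Section~\ref{mainproof} applies, with $n$ and $n+1$ in place of $3$ and $4$, up to its last paragraph. It remains to show that conditions $q_0\in M[x]$ and $q_1\in M[y]$ below $p$ are compatible, where $\dom(p)=\R^n\cap M$.

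Proposition~\ref{approximation} with $r=0$ gives $\dom(q_0)\cap\dom(q_1)=\dom(p)$, so $q_0\cup q_1$ is a function. If $u\in\dom(q_0)\setminus\dom(p)$, then $q_0(u)$ contains no neighbor of $u$ in $M$, since $q_0\leq p$. By Proposition~\ref{approximation}, it contains no neighbor of $u$ in $\dom(q_1)$ either. The same holds with $q_0$ and $q_1$ exchanged, as $(y,x)$ is also generic. Therefore $q_0\cup q_1$ is a ball coloring, and the extension of it given by Proposition~\ref{extension} in $M[x,y]$ is below both $q_0$ and $q_1$.
\end{proof}

\end{document}
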